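\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\RR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\p{\partial}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newcommand\jb[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Navier-Stokes-Fourier limit: a short proof]
{Incompressible Navier-Stokes-Fourier Limit from the Boltzmann Equation: A Short Proof}
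\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Jiang, Xu and Zhao on small global solutions of the Boltzmann equation in the whole space and their incompressible limit. The macroscopic dissipation comes from one Fourier transform in time and space, and the limit from a Cauchy estimate that is uniform in time. All their kernels are covered, except that their existence statement is shown to be false for cutoff kernels with $\gamma\le-3/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boltzmann Equation}
In the incompressible scaling, with Knudsen number $0<\eps<1$, the density $f_\eps(t,x,v)$ of a gas in $\RR^3_x\times\RR^3_v$ obeys
\[
\p_tf_\eps+\frac1\eps v\cdot\nabla_xf_\eps=\frac1{\eps^2}\cQ(f_\eps,f_\eps),\qquad
\cQ(g,f)=\int_{\RR^3}\int_{\mathbb S^2}B\,(g'_*f'-g_*f)\dd\sigma\dd v_* .
\]
Stars and primes indicate evaluation at $v_*$ and at
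\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The kernel is $B=|v-v_*|^\gamma b(\cos\vartheta)\ge0$, where $\vartheta\in[0,\frac\pi2]$ is the angle between $v-v_*$ and $\sigma$. One of the following is always assumed.
\begin{itemize}
\item The non-cutoff case: $b(\cos\vartheta)\sim K\vartheta^{-2-2s}$ as $\vartheta\to0^+$, with $K>0$, $0<s<1$ and $\gamma>\max\{-3,-\frac32-2s\}$.
\item The cutoff case: $0<\int b\dd\sigma<\infty$ and $\gamma>-3$. Here we put $s=0$.
\end{itemize}
Write $f_\eps=\mu+\eps\sqrt\mu\,g_\eps$ with $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Then
\begin{equation}\label{BE}
\p_tg_\eps+\frac1\eps v\cdot\nabla_xg_\eps+\frac1{\eps^2}\cL g_\eps=\frac1\eps\Gamma(g_\eps,g_\eps),\qquad g_\eps|_{t=0}=g_{\eps,0},
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}\cQ(\sqrt\mu f,\sqrt\mu g)$ and $\cL g=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu)$.

\subsection{Notations}
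The norm and scalar product of $L^2_v$ are $\|\cdot\|$ and $(\cdot,\cdot)$; the latter also denotes duality in $v$. We write $\cS=\cS(\RR^3_v)$ and $\jb v=(1+|v|^2)^{1/2}$. The operator $\cL$ is symmetric, with null space
\[
\cN=\operatorname{Span}\{\sqrt\mu,\,v\sqrt\mu,\,|v|^2\sqrt\mu\}.
\]
We split $g=g_1+g_2$, where $g_1$ is the orthogonal projection of $g$ on $\cN$. In the non-cutoff case the dissipation norm is that of \cite{AMUXY1},
\[
\tn g^2=\iiint B\,\big\{\mu_*(g'-g)^2+g_*^2(\sqrt{\mu'}-\sqrt\mu)^2\big\}\dd\sigma\dd v_*\dd v .
\]
In the cutoff case we use the equivalent norm $\tn g=\|\jb v^{\gamma/2}g\|$. Let $V$ be the closure of $\cS$ for $\tn\cdot$, let $V'$ be its dual, and let $W$ be the closure of $\cS$ in $L^2_v\cap V$.

We abbreviate $H^N(\RR^3_x;E)$ to $H^N(E)$. Time norms are taken over $(0,\infty)$. As in \cite{JXZ},
\[
\cE_N(g)=\|g\|_{H^N(L^2_v)},\quad \cC_N(g)=\|\nabla_xg_1\|_{H^{N-1}(L^2_v)},\quad \cD_N(g)=\|g_2\|_{H^N(V)} .
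\]
Let $X_\eps$ be the Banach space of those $g\in L^2_{\rm loc}([0,\infty);H^N(W))$ for which
\[
\|g\|_{X_\eps}^2=\sup_{t\ge0}\cE_N^2(g)+\int_0^\infty\Big\{\frac1{\eps^2}\cD_N^2(g)+\cC_N^2(g)\Big\}\dd t<\infty .
\]
Kinetic equations are understood after pairing with an arbitrary $\zeta\in\cS$ and integrating from $0$ to $t$. Constants implied by $\lesssim$ never depend on $\eps$.

\subsection{Main Theorems}
The first theorem provides solutions bounded uniformly in $\eps$, and the second identifies their limit.

\begin{theorem}\label{thm1}
Let $N\ge2$ and $C_0>1$. In the cutoff case suppose that $\gamma>-\frac32$. There are $\delta_0,c_0>0$, independent of $\eps\in(0,1)$, such that if $\cE_N(g_{\eps,0})\le\delta_0$, then \eqref{BE} has a global solution $g_\eps\in X_\eps\subset L^\infty_tH^N(L^2_v)$ with
\begin{equation}\label{energy}
\sup_{t\ge0}\cE_N^2(g_\eps)+c_0\int_0^\infty\Big\{\frac1{\eps^2}\cD_N^2(g_\eps)+\cC_N^2(g_\eps)\Big\}\dd t\le C_0\,\cE_N^2(g_{\eps,0}).
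\end{equation}
\end{theorem}

With the pressure removed by the Leray projection $\cP$, the limit system reads
\begin{equation}\label{NSF}
\p_tu+\cP\dv(u\otimes u)=\nu\Delta u,\qquad \dv u=0,\qquad \p_t\theta+\dv(u\theta)=\kappa\Delta\theta .
\end{equation}
Put $\sA=(v\otimes v-\frac{|v|^2}3I)\sqrt\mu$ and $\sB=\frac{|v|^2-5}2v\sqrt\mu$. Let $\widehat\sA_{ij},\widehat\sB_i\in V$ be the solutions of $\cL\widehat\sA_{ij}=\sA_{ij}$ and $\cL\widehat\sB_i=\sB_i$ that are orthogonal to $\cN$. The coefficients are
\[
\nu=\frac1{10}\sum_{i,j}(\sA_{ij},\widehat\sA_{ij})>0,\qquad \kappa=\frac2{15}\sum_i(\sB_i,\widehat\sB_i)>0 .
\]

\begin{theorem}\label{thm2}
Let $N\ge2$, $(\rho_0,u_0,\theta_0)\in H^N(\RR^3_x)$ and
\[
g_{\eps,0}=\big\{\rho_0+u_0\cdot v+\theta_0\tfrac{|v|^2-3}2\big\}\sqrt\mu+\tilde g_{\eps,0},\qquad \tilde g_{\eps,0}\in\cN^\perp .
\]
Let $g_\eps$ be solutions of \eqref{BE} with $\sup_\eps\|g_\eps\|_{X_\eps}<\infty$; for example those of Theorem \ref{thm1}, when $\|(\rho_0,u_0,\theta_0)\|_{H^N}$ and $\cE_N(\tilde g_{\eps,0})$ are less than $\delta_0/2$. Then \eqref{NSF} has a unique solution $(u,\theta)\in C([0,\infty);H^{N-1})\cap L^\infty_tH^N$ with
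\begin{equation}\label{IC}
u|_{t=0}=\cP u_0,\qquad \theta|_{t=0}=\tfrac35\theta_0-\tfrac25\rho_0 .
\end{equation}
For every $\eta>0$, as $\eps\to0$,
\begin{equation}\label{conv1}
\cP(g_\eps,v\sqrt\mu)\to u,\qquad \big(g_\eps,(\tfrac{|v|^2}5-1)\sqrt\mu\big)\to\theta
\end{equation}
in $C([0,\infty);H^{N-\eta}(\RR^3_x))$, uniformly on $[0,\infty)$. Moreover $g_\eps$ tends to $\bar g=\{u\cdot v+\theta\frac{|v|^2-5}2\}\sqrt\mu$ weakly-$\star$ in $t$, strongly in $H^{N-\eta}_x$ and weakly in $L^2_v$. That is, for $\chi\in L^1(0,\infty)$ and $\zeta\in L^2_v$,
\begin{equation}\label{conv2}
\int_0^\infty\chi(t)\,(g_\eps-\bar g,\zeta)\dd t\to0\quad\text{in }H^{N-\eta}(\RR^3_x).
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.2 of Jiang, Xu and Zhao \cite{JXZ}, with three corrections. First, misprints in $\nu$, $\sB$ and $\bar g$ have been removed. Second, \eqref{energy} is printed there with $C_0=1$. Since the supremum includes $t=0$, this would force $\cC_N=\cD_N=0$, so $C_0>1$ is the best one can ask. Third, existence is asserted there for cutoff kernels with any $\gamma>-3$. Theorem \ref{thm1} omits the range $\gamma\le-\frac32$ because the assertion is false in it, whatever the constants.

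\begin{proposition}\label{counter}
Let $-3<\gamma\le-\frac32$, let $b$ be bounded with $\int b\dd\sigma>0$, and fix $\eps$ and $N$. For any $\delta,M>0$ there is $g_{\eps,0}\in\cS(\RR^6)$ with $\cE_N(g_{\eps,0})=\delta$ for which \eqref{BE} has no global solution satisfying $\sup_t\|g_\eps(t)\|_{L^2_{x,v}}\le M$.
\end{proposition}

Neither \cite{JXZ} nor Theorem \ref{thm1} imposes a sign on $f_{\eps,0}$, and the example uses this freedom. We make no claim about existence in that range under the extra hypothesis $f_{\eps,0}\ge0$.

\subsection{Historical Remarks}
For renormalized solutions, the incompressible limit was formulated by Bardos, Golse and Levermore \cite{BGL} and established by Golse and Saint-Raymond \cite{GSR}. For classical solutions one can expand around a given fluid flow \cite{DEL,Guo06}. Alternatively one can prove uniform kinetic bounds and obtain the flow as a limit. Bardos and Ukai \cite{BU} did this for cutoff hard potentials by spectral analysis.

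Jiang, Xu and Zhao \cite{JXZ} reached soft and non-cutoff kernels by the energy method. They construct local solutions by duality and iteration. They extend them using the thirteen moment equations and the modified energy of Guo's method \cite{Guo04}, and then pass to the limit by compactness.

Later proofs in the whole space return to the spectrum of $\cL+i\xi\cdot v$; see Gallagher and Tristani \cite{GT}, Cao and Carrapatoso \cite{CC}, Gervais and Lods \cite{GL}, and the streamlined argument of Gervais \cite{Ger}. This approach also describes initial layers and rates, which we do not. The abstract results \cite{GL,Ger} need a spectral gap, and \cite{CC} assumes $\gamma+2s>-1$.

The proof below rests on three observations.
\begin{enumerate}
\item The symbol of $\eps\p_t+v\cdot\nabla_x$ is injective on $\cN$, because a product of nonzero polynomials is nonzero. This gives the macroscopic dissipation without moment equations or a modified energy. One contraction on $[0,\infty)$ then replaces local existence and continuation.
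\item The $L^4$ inequality of Strichartz, applied on unit time intervals and summed with the help of the dissipation, removes the acoustic waves for all time.
\item The remaining errors vanish in a seminorm for which \eqref{NSF} is stable, so the moments form a Cauchy family. By density, nothing is needed about $\widehat\sA$ and $\widehat\sB$ beyond their existence in $V$.
\end{enumerate}
In particular we use neither the spectrum of $\cL+i\xi\cdot v$ nor compactness in $\eps$. The convergence \eqref{conv1} is obtained on all of $[0,\infty)\times\RR^3$, whereas the Arzel\`a-Ascoli theorem alone gives it on compact sets.

Several ideas are borrowed. The global contraction with sources in $V'$ is used in \cite{CC,GL}. The first observation is a Fourier form of Guo's comparison of coefficients \cite{Guo04}, and is close in spirit to the space-time Poincar\'e inequality of \cite{AAMN}. Strichartz estimates were applied to incompressible limits by Desjardins and Grenier \cite{DG}; for acoustic dispersion in kinetic limits see \cite{GT,GL,BCK}. The computation of the fluxes is that of \cite{BGL}.

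Section 2 treats the collision operator and the linear problem. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. Section 5, on which they do not depend, proves Proposition \ref{counter}.

\section{Construction of Linear Solutions}

\subsection{Preparations}
We need three estimates in the velocity variable alone.

\begin{proposition}\label{known}
For $f,g,h\in\cS$,
\begin{gather}
\|\jb v^{s+\gamma/2}g\|\lesssim\tn g\lesssim\|\jb v^{s+\gamma/2}g\|_{H^s_v},\label{norm}\\
\tn{g_2}^2\lesssim(\cL g,g)\lesssim\tn g^2,\label{coer}\\
|(\Gamma(f,g),h)|\lesssim\|f\|\,\tn g\,\tn h .\label{tri}
\end{gather}
In the cutoff case with $\gamma\le-\frac32$, the factor $\tn h$ in \eqref{tri} is to be replaced by a Schwartz seminorm of $h$.
\end{proposition}

Without cutoff, \eqref{norm} and \eqref{coer} are Propositions 2.2 and 2.1 of \cite{AMUXY1}, and \eqref{tri} is the upper bound of \cite{AMUXY2}. The same results are quoted in \cite{JXZ}.

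\begin{proof}[Proof in the cutoff case]
Here \eqref{norm} is the definition of the norm. With $\psi=g/\sqrt\mu$,
\[
(\cL g,g)=\frac14\iiint B\mu\mu_*(\psi'+\psi'_*-\psi-\psi_*)^2\le4\iiint B\mu_*g^2\lesssim\tn g^2 .
\]
The lower bound in \eqref{coer} is classical: for $b\equiv1$ on $\mathbb S^2$ and $\gamma\le1$ it is contained in \cite[Theorem 1.1]{Mou}. Two remarks give the remaining kernels.

For $b\equiv1$ and $\gamma>1$, Grad's representation \cite{Grad} writes $\cL$ as multiplication by a function comparable to $\jb v^\gamma$, plus an integral operator whose kernel at $(v,v+w)$ is
\[
e^{-|w|^2/8}\Big\{c|w|^\gamma\mu(v+\tfrac w2)-\frac{c'}{|w|}\int_{y\perp w}|w+y|^{\gamma-1}\mu(v+y+\tfrac w2)\dd y\Big\}.
\]
This is $O(\jb v^{\gamma-1}|w|^{-1}e^{-|w|^2/9})$. So the integral operator is compact from $V$ to $V'$, and $\cL$ is coercive modulo its null space.

For general $b$, fix $v+v_*$ and $|v-v_*|$. The remaining quadratic form in $\psi+\psi_*$ is diagonal in spherical harmonics, with eigenvalues proportional to $\int b\,(1-P_l(\cos\vartheta))\dd\sigma$, where $P_l$ is the Legendre polynomial. These are positive for $l\ge1$ and tend to $\int b\dd\sigma$. Thus $(\cL g,g)$ is comparable to its value for $b\equiv1$.

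For \eqref{tri} we start from
\[
(\Gamma(f,g),h)=\iiint Bf_*g\,\big(\sqrt{\mu'_*}\,h'-\sqrt{\mu_*}\,h\big).
\]
With $z=v-v_*$, the square of the first term is at most
\[
\iiint b\,\jb z^\gamma\sqrt{\mu'_*}\,f_*^2g^2\ \cdot\ \iiint b\,|z|^{2\gamma}\jb z^{-\gamma}\sqrt{\mu'_*}\,h'^2 .
\]
Since $|v-v'_*|=|z|\cos\frac\vartheta2$ is comparable to $|z|$, we have $\jb z^\gamma\sqrt{\mu'_*}\lesssim\jb v^\gamma$. So the first factor is $\lesssim\|f\|^2\tn g^2$. In the second we remove the primes by the collisional change of variables; it is $\lesssim\tn h^2$ if $2\gamma>-3$. The unprimed term is treated in the same way. If $\gamma\le-\frac32$, use instead $|z|^\gamma\in L^1+L^\infty$ and the bound $|\sqrt{\mu'_*}h'-\sqrt{\mu_*}h|\le C_h\jb v^{-5}\jb{v_*}^{-5}$, which follows from conservation of energy.
\end{proof}

By \eqref{norm}, $\cS$ embeds continuously in $V$ and in $V'$, and $g\mapsto g_1$ is bounded on $V$. We extend $\cL$ and $\Gamma$ by continuity. Then $\cL:V\to V'$ is bounded, and the Lax-Milgram lemma provides $\widehat\sA$ and $\widehat\sB$. The conservation laws $\Gamma(g,g)\perp\cN$ extend to $g\in W$.

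Since $\int_{\RR^3}|\xi|^{-2}\jb\xi^{-2}\dd\xi<\infty$, every $H^2$ function with values in a Hilbert space satisfies
\begin{equation}\label{sob}
\|g\|_{L^\infty_x}\lesssim\|\nabla_xg\|_{H^1_x}.
\end{equation}

\begin{lemma}\label{nonlin}
Under the assumptions of Theorem \ref{thm1}, there is $C_2$, independent of $\eps$, such that
\[
\|\Gamma(f,g)\|_{L^2_tH^N(V')}\le C_2\|f\|_{X_\eps}\|g\|_{X_\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{tri} we must bound $\|\p_x^\alpha f\|\,\tn{\p_x^\beta g}$ in $L^2_x$ for $|\alpha|+|\beta|\le N$. If $\beta=0$, put the factors in $L^2\times L^\infty$ and use \eqref{sob}. If $\alpha=0\ne\beta$, put them in $L^\infty\times L^2$. Otherwise put both in $L^4\supset H^1$. In each case the bound is $\cE_N(f)\|\nabla_xg\|_{H^{N-1}(V)}\lesssim\cE_N(f)\{\cC_N(g)+\cD_N(g)\}$.
\end{proof}

For all our kernels and $\zeta\in\cS$, the same proof puts $(\Gamma(g,g),\zeta)$ in $L^2_tH^N$. Hence the moments $(g,\zeta)$ of a solution $g\in X_\eps$ belong to $C([0,\infty);H^{N-1})$.

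\subsection{Linear Problem}
Let $g_0\in H^N(L^2_v)$, let $S\in L^2_tH^N(V')$ satisfy $S\perp\cN$, and consider
\begin{equation}\label{lin}
\p_tg+\frac1\eps v\cdot\nabla_xg+\frac1{\eps^2}\cL g=\frac1\eps S,\qquad g|_{t=0}=g_0 .
\end{equation}
Denote by $E_n$ the space of polynomials of degree at most $n$ multiplied by $\sqrt\mu$.

\begin{proposition}\label{linear}
Problem \eqref{lin} has a solution $g=\cT_\eps(g_0,S)$ in $L^2_{\rm loc}([0,\infty);H^N(W))$ that depends linearly on $(g_0,S)$ and satisfies, with $c>0$ independent of $\eps$,
\begin{equation}\label{micro}
\max\Big\{\sup_{t\ge0}\cE_N^2(g),\ \frac c{\eps^2}\int_0^\infty\cD_N^2(g)\dd t\Big\}\le\cE_N^2(g_0)+\frac1c\|S\|^2_{L^2_tH^N(V')}.
\end{equation}
\end{proposition}

\begin{proof}
For $n\ge2$, let $g^n$ take values in $E_n\supset\cN$ and satisfy \eqref{lin} when tested against $E_n$. This is a symmetric hyperbolic system with constant coefficients, which the Fourier transform in $x$ solves. By \eqref{coer} and $S\perp\cN$,
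\[
\frac12\frac{\mathrm d}{\mathrm dt}\cE_N^2(g^n)+\frac c{\eps^2}\cD_N^2(g^n)\le\frac1\eps\|S\|_{H^N(V')}\cD_N(g^n).
\]
So $g^n$ satisfies \eqref{micro}. The maps $(g_0,S)\mapsto g^n$ are linear and uniformly bounded on a separable space. Along a diagonal subsequence they therefore converge weakly in $L^2_{\rm loc}([0,\infty);H^N(W))$ for all data at once. The limit is linear in the data and satisfies \eqref{micro}. It solves \eqref{lin} because $\bigcup E_n$ is dense in $\cS$.
\end{proof}

\section{Uniform Estimate and Global Solutions}

\subsection{Macroscopic Estimate}

\begin{lemma}\label{macro}
There is $C_1$, independent of $\eps$, such that
\[
\|\cT_\eps(g_0,S)\|_{X_\eps}\le C_1\big\{\cE_N(g_0)+\|S\|_{L^2_tH^N(V')}\big\}.
\]
\end{lemma}

\begin{proof}
Let $g=\cT_\eps(g_0,S)$. In view of \eqref{micro}, only $\cC_N(g)$ needs a bound. For $(z,\xi)\in\mathbb C\times\RR^3$ put $\ell(v)=z+i\xi\cdot v$ and $r=(|z|^2+|\xi|^2)^{1/2}$. A product of nonzero polynomials is nonzero. By homogeneity and compactness of the unit spheres,
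\begin{equation}\label{inj}
r\|\varphi\|\lesssim\|\ell\varphi\|\qquad\text{for all }\varphi\in\cN+i\cN .
\end{equation}

Set $h=S-\eps^{-1}\cL g_2$, so that $\eps\p_tg+v\cdot\nabla_xg=h$. Fix $\lambda>0$. Let $\hat g(\tau,\xi)$ and $\hat h(\tau,\xi)$ be the Fourier transforms in $(t,x)$ of $\mathbf 1_{t>0}e^{-\lambda t}g$ and $\mathbf 1_{t>0}e^{-\lambda t}h$, and let $\hat g_0(\xi)$ be the transform of $g_0$ in $x$. With $z=\eps(\lambda+i\tau)$ the equation becomes
\[
\ell\hat g_1=\hat h+\eps\hat g_0-\ell\hat g_2 .
\]
Pair it with the complex conjugate of $\ell\hat g_1$. This function lies in the finite-dimensional space $E_3+iE_3$, on which all norms are equivalent. Together with \eqref{inj} we get
\[
r\|\hat g_1\|\lesssim\|\ell\hat g_1\|\lesssim\|\hat h\|_{V'}+\eps\|\hat g_0\|+r\tn{\hat g_2}.
\]
Multiplication by $|\xi|/r\le1$ gives
\[
|\xi|\,\|\hat g_1\|\lesssim\|\hat h\|_{V'}+\frac{\eps|\xi|}{(\eps^2\tau^2+|\xi|^2)^{1/2}}\|\hat g_0\|+|\xi|\,\tn{\hat g_2}.
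\]
The square of the fraction has integral $\pi\eps|\xi|$ in $\tau$. We multiply by $\jb\xi^{N-1}$, apply Plancherel's theorem and let $\lambda\downarrow0$:
\[
\int_0^\infty\cC_N^2(g)\dd t\lesssim\|h\|^2_{L^2_tH^{N-1}(V')}+\eps\,\cE_N^2(g_0)+\int_0^\infty\cD_N^2(g)\dd t .
\]
Since $\|h\|_{H^N(V')}\lesssim\|S\|_{H^N(V')}+\eps^{-1}\cD_N(g)$, the right side is controlled by \eqref{micro}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\delta=\cE_N(g_{\eps,0})\le\delta_0$, and suppose $8C_1^2C_2\delta_0\le1$. By Lemmas \ref{nonlin} and \ref{macro}, the map
\[
g\mapsto\cT_\eps\big(g_{\eps,0},\Gamma(g,g)\big)
\]
sends the ball $\|g\|_{X_\eps}\le2C_1\delta$ into itself. Its Lipschitz constant there is at most $4C_1^2C_2\delta\le\frac12$. The fixed point $g_\eps$ solves \eqref{BE}. By \eqref{micro}, $\sup_t\cE_N^2(g_\eps)\le\delta^2+C\delta^4$. So the left side of \eqref{energy} is at most $(1+C\delta_0^2+4C_1^2c_0)\delta^2$, which is at most $C_0\delta^2$ for small $\delta_0$ and $c_0$. \qed

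\section{Limit to the Navier-Stokes-Fourier Equations}

Let $g=g_\eps$ be as in Theorem \ref{thm2}. Constants may now depend on $\sup_\eps\|g_\eps\|_{X_\eps}$. For $\zeta\in\cS$, the moment $m=(g,\zeta)$ satisfies
\begin{equation}\label{mom}
\|m\|_{L^\infty_tH^N}+\|\nabla m\|_{L^2_tH^1}+\eps^{-1}\|(g_2,\zeta)\|_{L^2_tH^N}\le C_\zeta .
\end{equation}
By \eqref{sob}, $m$ is then bounded in $L^2_tL^\infty_x$, and hence in $L^4_{t,x}$. The same holds for $\cP m$ if $m$ is vector valued. Define
\[
u_\eps=(g,v\sqrt\mu),\qquad\theta_\eps=\big(g,(\tfrac{|v|^2}5-1)\sqrt\mu\big),\qquad p_\eps=\big(g,\tfrac{|v|^2}3\sqrt\mu\big),
\]
and put $U_\eps=\cP u_\eps$ and $\Theta_\eps=\theta_\eps+\frac25p_\eps$. Then
\begin{equation}\label{g1}
g_1=\big\{p_\eps+u_\eps\cdot v+\Theta_\eps\tfrac{|v|^2-5}2\big\}\sqrt\mu .
\end{equation}
The initial values of $u_\eps,\theta_\eps,p_\eps$ do not depend on $\eps$, and those of $U_\eps,\theta_\eps$ are given by \eqref{IC}. Testing \eqref{BE} against $\cN$ gives
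\begin{equation}\label{cons}
\begin{cases}
\p_tu_\eps+\frac1\eps\nabla p_\eps+\dv J_\sA=0,\\
\p_tp_\eps+\frac5{3\eps}\dv u_\eps+\frac23\dv J_\sB=0,\\
\p_t\theta_\eps+\frac25\dv J_\sB=0.
\end{cases}
\end{equation}
The fluxes $J_\sA=\eps^{-1}(g_2,\sA)$ and $J_\sB=\eps^{-1}(g_2,\sB)$ are bounded in $L^2_tH^N$.

\subsection{The Acoustic Waves}

\begin{lemma}\label{acoustic}
The functions $p_\eps$ and $u_\eps-U_\eps$ are $O(\eps^{1/4})$ in $L^4((0,\infty)\times\RR^3)$. For each $T$, their integrals over $0<t<T$ tend to $0$ in $L^2_x$.
\end{lemma}

\begin{proof}
Let $c=\sqrt{5/3}$, $|D|=\sqrt{-\Delta}$ and $a=p_\eps+ic|D|^{-1}\dv u_\eps$. Then $p_\eps=\operatorname{Re}a$ and $u_\eps-U_\eps=-c^{-1}\nabla|D|^{-1}\operatorname{Im}a$. The Riesz transforms are bounded on $L^2$ and $L^4$, so it suffices to treat $a$. By \eqref{cons},
\[
\p_ta-\frac{ic}\eps|D|a=|D|j,\qquad j=-\tfrac23|D|^{-1}\dv J_\sB-ic|D|^{-2}\dv\dv J_\sA ,
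\]
and $j$ is bounded in $L^2_tH^2$. The inequality of Strichartz \cite{Str} states that
\[
\|e^{it|D|}f\|_{L^4(\RR\times\RR^3)}\lesssim\||D|^{1/2}f\|_{L^2}.
\]
We rescale time and apply it to Duhamel's formula on $I=[\tau,\tau+1]$:
\begin{align*}
\int_I\|a\|_{L^4}^4\dd t&\lesssim\eps\Big\{\||D|^{1/2}a(\tau)\|_{L^2}+\int_I\|j\|_{H^2}\dd t\Big\}^4\\
&\lesssim\eps\Big\{\|\nabla a(\tau)\|_{L^2}^2+\int_I\|j\|_{H^2}^2\dd t\Big\}.
\end{align*}
The second line uses $\||D|^{1/2}a\|_{L^2}^2\le\|a\|_{L^2}\|\nabla a\|_{L^2}$ and the bounds on $a$ and $j$. Taking $\tau=0$ covers $t\le1$. Integrating over $\tau>0$ and using \eqref{mom} covers $t\ge1$. Thus $\|a\|_{L^4_{t,x}}^4\lesssim\eps$.

After a Fourier transform in $x$, Duhamel's formula also gives
\[
\Big|\int_0^T\hat a(t,\xi)\dd t\Big|\le\min\Big\{T,\frac{2\eps}{c|\xi|}\Big\}|\hat a(0,\xi)|+\frac{2\eps}c\int_0^T|\hat j(t,\xi)|\dd t .
\]
This tends to $0$ in $L^2_\xi$, because $a(0)$ does not depend on $\eps$.
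\end{proof}

\subsection{The Limiting Equations}
We measure errors in the seminorm
\[
[F]=\inf\Big\{\sup_{t\ge0}\|r\|_{H^1}+\|\nabla^2r\|_{L^2_{t,x}}+\|q\|_{L^2_{t,x}}\Big\},
\]
the infimum being over all decompositions $F=\p_tr+q$ with $r\in C([0,\infty);H^1)$. Clearly $[F]\le\|F\|_{L^2_{t,x}}$. By \eqref{mom}, $[\eps\p_t(g,\zeta)]=O(\eps)$ for $\zeta\in\cS$.

Since $\psi=g_1/\sqrt\mu$ is a collision invariant, squaring $\psi'+\psi'_*=\psi+\psi_*$ gives the identity of \cite{BGL},
\begin{equation}\label{bgl}
\Gamma(g_1,g_1)=\tfrac12\cL(g_1^2/\sqrt\mu).
\end{equation}

\begin{lemma}\label{remainder}
Let $R_\eps=\eps^{-1}\cL g_2+v\cdot\nabla_xg_1-\Gamma(g_1,g_1)$. Then $[(R_\eps,\zeta)]\to0$ for every $\zeta\in V$.
\end{lemma}

\begin{proof}
Each term of $R_\eps$ is bounded in $L^2_{t,x}(V')$; for the last one use \eqref{bgl} and the $L^4$ bound on the moments. So $[(R_\eps,\zeta)]\lesssim\tn\zeta$, and by density we may take $\zeta\in\cS$. Then \eqref{BE} gives
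\[
(R_\eps,\zeta)=-\eps\p_t(g,\zeta)-\dv(g_2,v\zeta)+(\Gamma(g,g_2),\zeta)+(\Gamma(g_2,g_1),\zeta).
\]
The first three terms have seminorm $O(\eps)$, by \eqref{mom}, Proposition \ref{known} and the bound on $g$ in $L^\infty_{t,x}(L^2_v)$.

Expand $g_1$ in an orthonormal basis of $\cN$. The last term becomes a sum of five products $(g,\varphi)(g_2,k)$, where $k\in L^2_v$ represents the bounded functional $f\mapsto(\Gamma(f,\varphi),\zeta)$. For any $k\in L^2_v$,
\[
\|(g,\varphi)(g_2,k)\|_{L^2_{t,x}}\le\|(g,\varphi)\|_{L^2_tL^\infty_x}\|(g_2,k)\|_{L^\infty_tL^2_x}\lesssim\|k\| .
\]
For $k\in\cS$ the left side is $O(\eps)$ by \eqref{mom}. By density it tends to $0$ for every $k\in L^2_v$.
\end{proof}

We now pair $R_\eps$ with $\widehat\sA$ and $\widehat\sB$. By \eqref{g1}, $v\cdot\nabla_xg_1=\sA:\nabla u_\eps+\sB\cdot\nabla\Theta_\eps$ modulo $\cN$. Since $\cL$ commutes with $O(3)$, the pairings of $\sA$ with $\widehat\sB$ and of $\sB$ with $\widehat\sA$ vanish, and
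\[
(\sA_{kl},\widehat\sA_{ij})=\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad(\sB_j,\widehat\sB_i)=\tfrac52\kappa\,\delta_{ij}.
\]
By \eqref{bgl}, the quadratic terms are the Gaussian integrals
\[
\tfrac12(g_1^2/\sqrt\mu,\sA)=u_\eps\otimes u_\eps-\tfrac13|u_\eps|^2I,\qquad\tfrac12(g_1^2/\sqrt\mu,\sB)=\tfrac52u_\eps\Theta_\eps .
\]
Therefore
\begin{align*}
J_\sA&=u_\eps\otimes u_\eps-\tfrac13|u_\eps|^2I-\nu\big(\nabla u_\eps+\nabla u_\eps^T-\tfrac23(\dv u_\eps)I\big)+(R_\eps,\widehat\sA),\\
\tfrac25J_\sB&=u_\eps\Theta_\eps-\kappa\nabla\Theta_\eps+\tfrac25(R_\eps,\widehat\sB).
\end{align*}
Insert these in \eqref{cons}. Since $\cP$ annihilates gradients,
\begin{equation}\label{approx}
\begin{cases}
\p_tU_\eps+\cP\dv(U_\eps\otimes U_\eps)-\nu\Delta U_\eps=\cP\dv F_\eps,\\
\p_t\theta_\eps+\dv(U_\eps\theta_\eps)-\kappa\Delta\theta_\eps=\dv G_\eps,
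\end{cases}
\end{equation}
where
\begin{align*}
F_\eps&=U_\eps\otimes U_\eps-u_\eps\otimes u_\eps-(R_\eps,\widehat\sA),\\
G_\eps&=U_\eps\theta_\eps-u_\eps\Theta_\eps+\tfrac25\kappa\nabla p_\eps-\tfrac25(R_\eps,\widehat\sB).
\end{align*}
The differences of products are $O(\eps^{1/4})$ in $L^2_{t,x}$ by Lemma \ref{acoustic}. The term $\nabla p_\eps=-\eps\p_tu_\eps-\eps\dv J_\sA$ has seminorm $O(\eps)$. With Lemma \ref{remainder} we conclude that
\begin{equation}\label{small}
[F_\eps]+[G_\eps]\to0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
Put $w_\eps=(U_\eps,\theta_\eps)$, $\Phi_\eps=(F_\eps,G_\eps)$, $\Lambda=(\cP\dv,\dv)$ and $\mathsf M=\operatorname{diag}(\nu,\nu,\nu,\kappa)$. By \eqref{approx}, the difference $z=w_\eps-w_{\eps'}$ satisfies
\[
\p_tz-\mathsf M\Delta z=\Lambda(\Phi_\eps-\Phi_{\eps'}-n),\qquad z(0)=0,
\]
where $n$ is the difference of the quadratic terms, so that $|n|\le(|w_\eps|+|w_{\eps'}|)|z|$. If $\Phi_\eps-\Phi_{\eps'}=\p_tr+q$, then $y=z-\Lambda r$ solves
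\[
\p_ty-\mathsf M\Delta y=\Lambda(q-n)+\mathsf M\Delta\Lambda r .
\]
Multiplying by $y$ and absorbing $\nabla y$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\|y\|_{L^2}^2\lesssim\|q\|_{L^2}^2+\|n\|_{L^2}^2+\|\nabla^2r\|_{L^2}^2 .
\]
Integrate in time and take the infimum over $r$ and $q$:
\[
\|z(t)\|_{L^2}^2\lesssim[\Phi_\eps-\Phi_{\eps'}]^2+\int_0^t\big(\|w_\eps\|_{L^\infty}^2+\|w_{\eps'}\|_{L^\infty}^2\big)\|z\|_{L^2}^2\dd\tau .
\]
The family $w_\eps$ is bounded in $L^2_tL^\infty_x$. Gronwall's lemma and \eqref{small} therefore show that it is Cauchy in $L^2_x$ as $\eps\to0$, uniformly in $t\ge0$. It is also bounded in $L^\infty_tH^N$. By interpolation it converges in $C([0,\infty);H^{N-\eta})$, uniformly in time, to some $(u,\theta)\in L^\infty_tH^N$. This is \eqref{conv1}.

By \eqref{small}, the right sides of \eqref{approx} tend to $0$ as distributions. So $(u,\theta)$ solves \eqref{NSF} with the data \eqref{IC}. The last inequality, with $\Phi=0$, gives uniqueness.

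It remains to prove \eqref{conv2}. The difference $g_\eps-\bar g$ is bounded in $L^\infty_tH^N(L^2_v)$. By density and interpolation it suffices to take $\chi=\mathbf 1_{[0,T]}$ and $\zeta\in\cS$, and to prove convergence in $L^2_x$. By \eqref{g1},
\begin{align*}
g_\eps-\bar g=g_2&+\big\{(U_\eps-u)\cdot v+(\theta_\eps-\theta)\tfrac{|v|^2-5}2\big\}\sqrt\mu\\
&+\big\{(u_\eps-U_\eps)\cdot v+p_\eps\tfrac{|v|^2}5\big\}\sqrt\mu .
\end{align*}
The three contributions tend to $0$ by \eqref{mom}, \eqref{conv1} and Lemma \ref{acoustic}, respectively. \qed

\section{Nonexistence for Very Soft Cutoff Kernels}

We prove Proposition \ref{counter} by finding a moment that satisfies a Riccati inequality. As a consequence \eqref{tri}, which is quoted in \cite{JXZ} for all cutoff kernels, fails for $\gamma\le-\frac32$. For ill-posedness of another kind, caused by low regularity in $x$, see \cite{CSZ}.

Put $\alpha=3+\gamma\in(0,\frac32]$ and $d=3-2\alpha\in[0,3)$. The operator $\cI f=|\cdot|^\gamma*f$ is a positive multiple of $|D_v|^{-\alpha}$. Below, $B_r(v)$ denotes a ball.

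\medskip
\noindent{\bf The test functions.}
Choose a compact set $Z\subset\RR^3$ carrying a probability measure $m$ such that $m(B_r(w))$ is comparable to $r^d$ for $w\in Z$ and $r\le1$. A point will do if $d=0$, and otherwise a product of three self-similar Cantor sets. Then $m(B_r(v))\lesssim r^d$ for all $v$ and $r$. Let
\[
\varrho=\operatorname{dist}(\cdot,Z),\qquad\omega=\varrho^{-\alpha/2},\qquad\phi=\cI m .
\]
Summing over dyadic shells gives $\phi\lesssim\omega^2$, and $\phi\gtrsim\omega^2$ where $\varrho\le1$. For $r\le1$, integration of $m(B_r(y))$ and $m(B_{2r}(y))$ in $y$ gives
\[
|\{\varrho<r\}|\gtrsim r^{2\alpha},\qquad|\{\varrho<r\}\cap B_R(v)|\lesssim r^{2\alpha}R^d\quad(r\le R).
\]
The second bound also holds for $1\le r\le R$, since $Z$ is bounded. The first shows that $\int_{\varrho<r}\phi^2\gtrsim1$ for all $r\le1$, so $\phi\notin L^2_{\rm loc}$. The second gives $\int_{B_R(v)}\omega^3\lesssim R^3\max\{R,\varrho(v)\}^{-3\alpha/2}$, whence
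\begin{equation}\label{schur}
\cI(\omega^3)\lesssim\sum_{R\in2^{\mathbb Z}}R^\alpha\max\{R,\varrho\}^{-3\alpha/2}\lesssim\omega .
\end{equation}
Let $m_n$ be standard mollifications of $m$, and let $\phi_n=\cI m_n$. Then $\phi_n\sqrt\mu\in\cS$, and $\phi_n\lesssim\phi$ uniformly in $n$. By Fatou's lemma, $L_n=\|\phi_n\sqrt\mu\|\to\infty$.

\medskip
\noindent{\bf The collision term.}
We claim that for $f\in L^1_v\cap L^2_v$, with $\bar b=\int b\dd\sigma$ and $C$ independent of $n$,
\begin{equation}\label{ric}
-(\cQ(f,f),\phi_n)=\bar b\int\phi_nf\,\cI f-\iiint Bff_*\phi_n'\ge\frac{\bar b}2(f,\phi_n)^2-C\|f\|^2 .
\end{equation}
By density we may take $f\in C_c^\infty$. Then $h=\cI f$ and its derivatives are $O(\jb v^\gamma)$. We use the pointwise inequality of C\'ordoba and C\'ordoba \cite{Cor}: for $0<\alpha<2$,
\[
2h|D_v|^\alpha h-|D_v|^\alpha(h^2)=c_\alpha\int\frac{(h(v)-h(w))^2}{|v-w|^{3+\alpha}}\dd w\ge0 .
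\]
Since $|D_v|^{-\alpha}$ has a positive kernel, it follows that $2\cI(fh)\ge h^2$. By Jensen's inequality,
\[
\int\phi_nf\,\cI f\dd v=\int\cI(fh)\dd m_n\ge\frac12\Big(\int h\dd m_n\Big)^2=\frac12(f,\phi_n)^2 .
\]
For the gain term, $\phi_n\lesssim\omega^2$ and Young's inequality give
\[
|ff_*|\phi_n'\lesssim\frac{f^2}\omega(\omega'^3+\omega_*^3)+\frac{f_*^2}{\omega_*}(\omega'^3+\omega^3).
\]
As $|v'-v|=|v-v_*|\sin\frac\vartheta2$, polar coordinates about $v$ yield
\[
\iint B\,\omega'^3\dd\sigma\dd v_*=\cI(\omega^3)(v)\int b\,\sin^{-\alpha}\tfrac\vartheta2\dd\sigma .
\]
The last integral is finite, since $b$ is bounded and $\alpha<2$. Integration in $(\sigma,v)$ gives the same formula at $v_*$, with the cosine in place of the sine. By \eqref{schur}, the gain term is $O(\|f\|^2)$. This proves \eqref{ric}.

\medskip
\noindent{\bf Blow-up.}
Fix $0\le\chi\in C_c^\infty(\RR^3_x)$ with $\int\chi=1$, and take
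\[
g_{\eps,0}=-\delta\,\frac{\chi}{\|\chi\|_{H^N}}\,\frac{\phi_n\sqrt\mu}{L_n}.
\]
Suppose that a global solution satisfies $\|g_\eps(t)\|_{L^2_{x,v}}\le M$. Then $y(t)=-\int\chi\,(f_\eps,\phi_n)\dd x$ is bounded. Test \eqref{BE} against $\chi\phi_n\sqrt\mu$, and use \eqref{ric} and Jensen's inequality in $x$. Since $\|v\phi_n\sqrt\mu\|\lesssim1+L_n$ and $(\mu,\phi_n)\le\sup\cI\mu$, we obtain
\[
y'\ge cy^2-C(1+L_n),\qquad y(0)\ge cL_n-C ,
\]
with $c,C>0$ independent of $n$. For large $n$ this forces $y>0$ and $y'\ge\frac c2y^2$. So $y$ blows up in finite time, a contradiction. \qed

\end{document}
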